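\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of compactness for scalar-flat metrics]
{A short proof of compactness for scalar-flat metrics on manifolds with
umbilic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of positive type and dimension
$n\ge8$, with umbilic boundary. Ghimenti and Micheletti showed that the
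normalized scalar-flat conformal metrics with constant boundary mean curvature
form a compact set when the Weyl tensor has no zeros on $\partial M$. We give
a short proof, which includes the subcritical equations. It looks only at the
highest bubble, applies the Pohozaev identity once, and replaces the refined
pointwise estimates by one weak limit in the energy space.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold with boundary,
of dimension $n\ge3$. Escobar \cite{Es} asked whether $g$ is conformal to a
scalar-flat metric whose boundary has constant mean curvature. For positive
mean curvature this is the case $p=\frac n{n-2}$ of the problem
\begin{equation}\label{eq:P}
\begin{cases}
L_gu=0&\text{in }M,\\
B_gu=(n-2)u^p&\text{on }\partial M,
\end{cases}
\qquad u>0.
\end{equation}
Here $L_g=-\Delta_g+c_nR_g$ with $c_n=\frac{n-2}{4(n-1)}$, and
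$B_g=\partial_\nu+\frac{n-2}2h_g$, where $R_g$ is the scalar curvature, $h_g$
the mean curvature and $\nu$ the outer normal. The manifold is of
\emph{positive type} if Escobar's Sobolev quotient $Q(M,\partial M)$ is
positive or, equivalently, if the quadratic form of $(L_g,B_g)$ is coercive
on $H^1(M)$. For the existence of solutions see \cite{Es,M1,MN} and the
references there.

On the Euclidean ball the solutions of the critical problem form a noncompact
set. For other manifolds of positive type, compactness was obtained by Felli
and Ould Ahmedou \cite{FA} in the locally conformally flat case with umbilic
boundary, and by Almaraz \cite{Al} for $n\ge7$ when no boundary point is
umbilic. Ghimenti and Micheletti treated umbilic boundaries on which the Weyl
tensor does not vanish, first for $n\ge8$ in \cite{GM} and then for $n=6,7,8$
in \cite{GM2}. Some assumption is needed in high dimensions, as Almaraz
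\cite{A2} showed for $n\ge25$. Recently Gong, Kim, Musso and Wei
\cite{GKMW1,GKMW2} found that, for the critical problem with umbilic boundary
and no curvature assumption, compactness holds exactly up to dimension $21$.
Their proof relies on the positive mass theorem and is partly computer
assisted.

The purpose of this paper is to give a short proof of the main theorem of
\cite{GM}, in the following form.

\begin{thm}\label{thm:main}
Let $(M,g)$ be of positive type, with umbilic boundary and $n\ge8$. Assume that
the Weyl tensor $W_g$ is nonzero at every point of $\partial M$. For each
$\bar p>1$ there are $C>0$ and $\alpha\in(0,1)$ such that all solutions of
\eqref{eq:P} with $\bar p\le p\le\frac n{n-2}$ satisfy
\[
C^{-1}\le u\le C,\qquad \|u\|_{C^{2,\alpha}(M)}\le C.
\]
\end{thm}

\begin{rem}
For $n=8$ it is assumed in \cite{GM} that the Weyl tensor $\bar W_g$ of
$\partial M$ has no zeros. This implies our hypothesis, which is that of
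\cite{GM2}. Indeed, if $W_g(q)=0$, the curvature tensor at $q$ is the
Kulkarni--Nomizu product of the metric with a symmetric tensor. By umbilicity
and the Gauss equation the same is true for $\partial M$, so $\bar W_g(q)=0$.
\end{rem}

The proofs in \cite{Al,GM,GM2,GKMW2} follow Schoen's scheme, as developed in
\cite{M3,KMS}. One studies isolated simple blow up points, shows that isolated
points are simple, and then shows that bubbles cannot accumulate. In \cite{GM}
the first step requires a correction of the bubble, pointwise estimates of the
remainder and of two of its derivatives, and the fourth order expansion of the
metric. Three observations let us avoid all of this.

First, we rescale only at the absolute maximum of $u$ on $\partial M$, and work
on the largest ball where the solution stays below an explicit barrier. If the
barrier is touched, Green's formula shows that the rest of the solution
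contributes to the Pohozaev identity with a strict, favourable sign. This single
statement, Proposition \ref{prop:radius}, takes the place of the theory of
isolated and simple points and of the splitting lemma. Second, the ball shrinks
to a point of $M$. For this reason it is enough to know a weak limit of the
normalized difference between the solution and the bubble, and no correction
term has to be constructed. Third, we arrange that the metric has determinant
exactly one. The terms linear in the metric perturbation then cancel to all
orders, and only the second order expansion is needed.

Several ingredients come from earlier work. On closed manifolds, Li and Zhang
\cite{LZh} and Li and Nguyen \cite{LN} also argue at the highest point, with
moving spheres or barriers and with pointwise estimates for a corrected bubble.
Our radius is a variant of Druet's range of influence \cite{D}, and blow up
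analysis through an integral representation is used in \cite{JLX}. Our
coordinates are an elementary variant of those of Marques \cite{M1}. The
exponential form of the metric and the cancellation of the linear terms are
taken from Brendle \cite{B}. The good sign of the correction is exploited in
\cite{KMS,Al,GM}, and a correction is estimated in the energy space in
\cite{GKMW2}. We quote without proof only standard linear elliptic theory,
including the Green function, and the Liouville theorem on the half space.

Section \ref{sec:prel} collects the tools. In Section \ref{sec:highest} we
choose the radius, and in Section \ref{sec:est} we take the weak limit. Sections
\ref{sec:poho} and \ref{sec:sign} deal with the Pohozaev identity, and Theorem
\ref{thm:main} is proved in Section \ref{sec:proof}. Three elementary lemmas are
proved in the Appendix.

\section{Preliminaries and notations}\label{sec:prel}

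\begin{nota}
The indices $i,j,k,l$ run from $1$ to $n-1$, the indices $a,b,c,d$ from $1$ to
$n$, and repeated indices are summed. We write $y=(\bar y,y_n)$,
$\Rp=\{y_n\ge0\}$ and $B_r^+=\{y\in\Rp:|y|<r\}$. The flat and the spherical
parts of the boundary of $B_r^+$ are $\partial'B_r^+$ and $\partial^+B_r^+$.
The space $X$ is the completion of $C_c^\infty(\Rp)$ in the norm
$\|\psi\|=\|\nabla\psi\|_{L^2}$. It embeds in $L^{\frac{2n}{n-2}}(\Rp)$ and, by
taking traces, maps continuously to $L^{\frac{2(n-1)}{n-2}}(\partial\Rp)$. We set
\[
Z\psi=y\cdot\nabla\psi+\tfrac{n-2}2\psi,\qquad \tau=\tfrac n{n-2}-p .
\]
The hypotheses of Theorem \ref{thm:main} are in force throughout.
\end{nota}

We begin with the choice of coordinates. The proof is in the Appendix.

\begin{lem}\label{lem:coord}
There is $r_0>0$ with the following property. Around each $q\in\partial M$ there
are coordinates $x\in B_{r_0}^+$ centered at $q$, and a function $\Lambda>0$
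with $\Lambda(0)=1$ and $\partial_i\Lambda(0)=0$, such that
$\tilde g=\Lambda^{\frac4{n-2}}g$ has matrix $e^\omega$, where $\omega$ is
symmetric and
\begin{gather}
\tr\omega=0\ \text{ in }B_{r_0}^+,\qquad
\omega_{an}=\partial_n\omega_{ab}=0\ \text{ on }\partial'B_{r_0}^+,
\label{eq:omega}\\
\omega=H_q+O(|x|^3),\qquad
R_{\tilde g}=\partial_a\partial_b\omega_{ab}-\tfrac14|\nabla H_q|^2+O(|x|^3).
\label{eq:exp}
\end{gather}
The matrix $H=H_q$ has the form
\begin{equation}\label{eq:H}
H_{an}=0,\qquad H_{ij}=-\tfrac13\bar R_{ikjl}x_kx_l-A_{ij}x_n^2,
\end{equation}
where $\bar R$ is an algebraic curvature tensor with zero Ricci contraction and
$A$ is symmetric and trace-free. Moreover $|W_g(q)|\le C(|\bar R|+|A|)$, and
$\omega$, $\log\Lambda$ and their derivatives are bounded uniformly in $q$.
\end{lem}

By the last assertion the expansions \eqref{eq:exp} may be differentiated. By
\eqref{eq:omega} we have $\det\tilde g=1$ and $B_{\tilde g}=-\partial_n$. Also,
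\eqref{eq:H} gives $\partial_aH_{ab}=0$, so $R_{\tilde g}(0)=0$.

Since $M$ is of positive type, $(L_g,B_g)$ has a Green function (see for instance
\cite[Appendix B]{A4}). Thus there is a positive continuous function
$G(x,\zeta)$, defined for $x\in M$, $\zeta\in\partial M$, $x\ne\zeta$, such that
\begin{gather}
u(x)=\int_{\partial M}G(x,\zeta)B_gu(\zeta)\,d\sigma_g(\zeta)
\quad\text{whenever }L_gu=0,\label{eq:green}\\
C^{-1}\le d_g(x,\zeta)^{n-2}G(x,\zeta)\le C,\qquad
\lim_{d_g(x,\zeta)\to0}d_g(x,\zeta)^{n-2}G(x,\zeta)=\frac{\kappa}{n-2},
\label{eq:greenest}
\end{gather}
where $\kappa=2/|\Sp^{n-1}|$. (The limit, which is uniform, follows from the
upper bound: rescalings of $G$ around the pole converge to the decaying Neumann
fundamental solution of $\Rp$.) The solution of $L_g\varphi=0$, $B_g\varphi=1$ is
positive by \eqref{eq:green}. If $u$ solves \eqref{eq:P}, then
$\dv_g(\varphi^2\nabla(u/\varphi))=0$, and the maximum principle gives
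\begin{equation}\label{eq:max}
\max_Mu\le C\max_{\partial M}u .
\end{equation}

The standard bubble is
\[
U=D^{-\frac{n-2}2},\qquad D(y)=|\bar y|^2+(1+y_n)^2 .
\]
It is harmonic, and $-\partial_nU=(n-2)U^{\frac n{n-2}}$ on $\partial\Rp$.
Computing its flux through large half spheres we get
$\kappa\int_{\partial\Rp}U^{\frac n{n-2}}=1$. Differentiation gives
\begin{equation}\label{eq:trace}
\partial_aU\partial_bU-c_n\partial_a\partial_b(U^2)
=\frac{|\nabla U|^2}{2(n-1)}\,\delta_{ab},
\end{equation}
and, for $H$ as in \eqref{eq:H},
\begin{equation}\label{eq:HU}
H_{ib}\partial_bU=(n-2)D^{-\frac n2}y_n^2A_{ij}y_j,\qquad H_{nb}\partial_bU=0 .
\end{equation}

\begin{thm}[Hu \cite{Hu}, Li and Zhu \cite{LZ}]\label{thm:liou}
Let $1<p\le\frac n{n-2}$ and let $v\in C^2(\Rp)$ be bounded, positive and
harmonic, with $-\partial_nv=(n-2)v^p$ on $\partial\Rp$. Then $p=\frac n{n-2}$
and $v(y)=\mu^{\frac{n-2}2}U(\mu(y-z))$ for some $\mu>0$ and $z\in\partial\Rp$.
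\end{thm}

The linearized problem at $U$ corresponds to the bilinear form
\[
J(\phi,\psi)=\int_{\Rp}\nabla\phi\cdot\nabla\psi
-n\int_{\partial\Rp}U^{\frac2{n-2}}\phi\psi,\qquad\phi,\psi\in X .
\]
The next two lemmas, also proved in the Appendix, provide the signs we need.

\begin{lem}\label{lem:J}
If $\psi\in X$ and $J(\psi,U)=0$, then $J(\psi,\psi)\ge0$. If equality holds,
then $\psi$ is smooth, and if moreover $\psi(0)=\partial_i\psi(0)=0$ for all
$i$, then $\psi=0$.
\end{lem}

\begin{lem}\label{lem:Theta}
For $H$ as in \eqref{eq:H} we have
\[
\Theta(H):=\int_{\Rp}\Big(\frac{c_n}4|\nabla H|^2U^2-\frac12|H\nabla U|^2\Big)
\ge\frac{n-8}{4(n-1)}|A|^2\int_{\Rp}y_n^2U^2\ge0 .
\]
If $A=0$ and $H\ne0$, then $\Theta(H)>0$.
\end{lem}

\section{The highest blow up point}\label{sec:highest}

In Sections \ref{sec:highest}--\ref{sec:sign} we consider a sequence of solutions
$u$ of \eqref{eq:P}, with exponents $p\in[\bar p,\frac n{n-2}]$, such that
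$\max_{\partial M}u\to\infty$. We omit the index of the sequence and pass to
subsequences freely. Limits and the symbol $o(\cdot)$ refer to this sequence, and
constants are uniform along it.

Let $q$ be a maximum point of $u|_{\partial M}$. We may assume that $H_q\to H$,
where $H$ has the form \eqref{eq:H}. Since $|W_g|$ has a positive minimum on
$\partial M$, Lemma \ref{lem:coord} gives
\begin{equation}\label{eq:Hnonzero}
H\ne0 .
\end{equation}
In the coordinates of that lemma, set
\[
\delta=u(q)^{1-p}\to0,\qquad f(y)=\Lambda(\delta y),\qquad
v(y)=\frac{u(\delta y)}{u(q)f(y)} .
\]
By conformal covariance,
\begin{equation}\label{eq:v}
\begin{cases}
\Delta v=Ev:=-\partial_a(m_{ab}\partial_bv)+Sv&\text{in }B^+_{r_0/\delta},\\
-\partial_nv=(n-2)f^{-\tau}v^p&\text{on }\partial'B^+_{r_0/\delta},
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:mS}
m=e^{-\omega(\delta y)}-\mathrm{Id}=-\delta^2H_q(y)+O(\delta^3|y|^3),\qquad
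S=c_n\delta^2R_{\tilde g}(\delta y)=O(\delta^3|y|).
\end{equation}
These expansions too may be differentiated. By \eqref{eq:max} and the choice of
$q$,
\begin{equation}\label{eq:norm}
0<v\le C,\qquad v(0)=1,\qquad\partial_iv(0)=0 .
\end{equation}
Elliptic estimates bound $v$ in $C^{2,\alpha}_{\rm loc}(\Rp)$ for some
$\alpha>0$ depending on $\bar p$. Any limit is positive, by the maximum principle
and Hopf's lemma. Hence Theorem \ref{thm:liou} and \eqref{eq:norm} give
\[
\tau\to0,\qquad v\to U\ \text{ in }C^2_{\rm loc}(\Rp).
\]
In particular we may assume that $n-\frac12\le(n-2)p\le n$.

\begin{defn}\label{def:rho}
Let $\ell=\delta^{-\frac4{n-2}}$. We denote by $\rho$ the largest number in
$(0,\ell]$ such that
\begin{equation}\label{eq:barrier}
v(y)\le2U(y)+(4\rho-|y|)^{2-n}\qquad\text{for all }y\in B_{4\rho}^+ .
\end{equation}
\end{defn}

The largest such number exists by continuity. We may assume that either
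$\rho=\ell$ along the whole sequence, or $\rho<\ell$ along the whole sequence.
Since $v\to U$ locally uniformly and $n>6$, we have
\[
\rho\to\infty,\qquad\delta\rho\to0 .
\]
By \eqref{eq:barrier}, $v\le CU$ on $B_{3\rho}^+$. So for $1\le r\le\rho$ the
function $v_r=r^{n-2}v(r\,\cdot)$ is bounded on $B_3^+\setminus B_{1/2}^+$. Its
boundary condition is
$-\partial_nv_r=(n-2)r^{n-1-(n-2)p}f(r\,\cdot)^{-\tau}v_r^p$, and the power of
$r$ here is at most $r^{-1/2}$. Elliptic estimates for $v_r$ yield
\begin{equation}\label{eq:decay}
|\nabla^kv(y)|\le C(1+|y|)^{2-n-k}\qquad\text{on }B_{2\rho}^+,\quad k=0,1,2 .
\end{equation}

\begin{prop}\label{prop:radius}
Up to a subsequence,
\[
\rho^{n-2}v(\rho y)\to|y|^{2-n}+\Phi(y)\qquad
\text{in }C^1_{\rm loc}(B_2^+\setminus\{0\}),
\]
where $\Phi\ge0$ is harmonic on $B_2^+$ and $\partial_n\Phi=0$ on
$\partial'B_2^+$. If $\rho<\ell$, then $\Phi(0)>0$.
\end{prop}

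\begin{proof}
\emph{Step 1. Splitting of $v$.} We rescale \eqref{eq:green}, using
$u(q)^{p-1}\delta^{n-1}=\delta^{n-2}$. On $B_{4\rho}^+$ we obtain $v=I+T$, with
\[
I(y)=\int_{|z|<3\rho}K(y,z)v(z)^p\,dz,\qquad
T(y)=\int_{3\rho\le|z|<8\rho}K(y,z)v(z)^p\,dz+F(y).
\]
Here $z\in\partial\Rp$, and $F>0$ is the contribution of the rest of
$\partial M$. Since $\delta\rho\to0$, \eqref{eq:greenest} gives, uniformly for
$y\in B_{4\rho}^+$ and $|z|<8\rho$,
\begin{equation}\label{eq:K}
K(y,z)=(\kappa+o(1))|y-z|^{2-n},\qquad C^{-1}F(0)\le F(y)\le CF(0).
\end{equation}
For every sequence of points $y\in B_{4\rho}^+$ with $|y|\to\infty$ we have
\begin{equation}\label{eq:I}
|y|^{n-2}I(y)\to1 .
\end{equation}
Indeed, $v^p\le C(1+|z|)^{\frac12-n}$ for $|z|<3\rho$. So the region
$|z-y|<|y|/2$ contributes $O(|y|^{-1/2})$ to $|y|^{n-2}I(y)$. By dominated
convergence, the contribution of its complement tends to
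$\kappa\int_{\partial\Rp}U^{\frac n{n-2}}=1$.

\emph{Step 2. The limit.} By \eqref{eq:decay} and \eqref{eq:v}, $v_\rho$
converges in $C^1_{\rm loc}(B_2^+\setminus\{0\})$ to a harmonic function with
zero Neumann data. By \eqref{eq:I} the limit is $|y|^{2-n}+\Phi$, where
$\Phi(y)=\lim\rho^{n-2}T(\rho y)\ge0$. By \eqref{eq:K},
\[
C^{-1}T(0)\le T\le CT(0)\qquad\text{on }B_{2\rho}^+ .
\]
Thus $\Phi$ is bounded and, by even reflection, its singularity at $0$ is
removable. The same inequalities show that $\Phi(0)=0$ implies
$\rho^{n-2}T(0)\to0$.

\emph{Step 3. The touching point.} Suppose that $\rho<\ell$ and $\Phi(0)=0$.
Because $v\le C$, there is a constant $d_0>0$ such that \eqref{eq:barrier} is
automatically strict where $4\rho-|y|\le d_0$, whatever the value of $\rho$. If
it were strict on all of $B_{4\rho}^+$, we could therefore increase $\rho$. So
there is $y\in B_{4\rho}^+$ with
\begin{equation}\label{eq:touch}
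v(y)=2U(y)+d^{2-n},\qquad d:=4\rho-|y|\in[d_0,4\rho].
\end{equation}
Since $v\to U$ locally uniformly, $|y|\to\infty$. By \eqref{eq:I} we eventually
have $I(y)\le2U(y)$, and hence $T(y)\ge d^{2-n}$.

Fix $\eta\in(0,\frac12)$. If $|z|\ge3\rho$ and $|z-y|\le\eta d$, then
$4\rho-|z|\ge d/2$, and \eqref{eq:barrier} gives $v(z)\le Cd^{2-n}$. As
$d\ge d_0$, these points contribute to $T(y)$ at most
\[
C\eta d\cdot d^{(2-n)p}\le C\eta\,d^{2-n}.
\]
At the other points with $3\rho\le|z|<8\rho$ we have
$K(y,z)\le C(\eta d)^{2-n}\rho^{n-2}K(0,z)$. Also
$F(y)\le Cd^{2-n}\rho^{n-2}F(0)$. Altogether
\[
1\le d^{n-2}T(y)\le C\eta+C\eta^{2-n}\rho^{n-2}T(0)=C\eta+o(1),
\]
with $C$ independent of $\eta$. This is false for small $\eta$.
\end{proof}

\section{Blow up estimates}\label{sec:est}

Let $\chi(y)=\chi_0(|y|/\rho)$, where $\chi_0$ is a fixed cutoff function equal
to $1$ on $[0,1]$ and supported in $[0,2)$. We put
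\[
w=\chi\,(v-U)\in X,\qquad\eps^2=\|w\|^2+\delta^4+\tau+\rho^{2-n}.
\]
We do not need to know which of these four terms is the largest. Up to a
subsequence,
\begin{equation}\label{eq:limits}
\frac w\eps\rightharpoonup\gamma\ \text{ in }X,\qquad
\frac{\delta^2}\eps\to\lambda,\qquad
\frac\tau{\eps^2}\to t,\qquad\frac{\rho^{2-n}}{\eps^2}\to s,
\end{equation}
with $\lambda,t,s\in[0,1]$. Note that $\tau/\eps\le\sqrt\tau\to0$.

\begin{prop}\label{prop:limit}
The function $\gamma$ is of class $C^1$, satisfies
$\gamma(0)=\partial_i\gamma(0)=0$, and solves
\begin{equation}\label{eq:gamma}
J(\gamma,\psi)=\lambda\int_{\Rp}H\nabla U\cdot\nabla\psi
\qquad\text{for all }\psi\in X .
\end{equation}
Moreover $\gamma,\lambda,t,s$ are not all zero.
\end{prop}

\begin{proof}
Since $\partial_n\chi=0$ on $\partial\Rp$, \eqref{eq:v} gives
\begin{equation}\label{eq:w}
\Delta w=\chi Ev+e_1\ \text{ in }\Rp,\qquad
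-\partial_nw=\beta w+e_2\ \text{ on }\partial\Rp,
\end{equation}
where, for $|y|<2\rho$,
\begin{gather*}
e_1=2\nabla\chi\cdot\nabla(v-U)+(v-U)\Delta\chi,\qquad
e_2=(n-2)\chi v^p(f^{-\tau}-v^\tau),\\
\beta=n\int_0^1\big(U+\theta(v-U)\big)^{\frac2{n-2}}d\theta ,
\end{gather*}
and all three are set to zero elsewhere. The function $e_1$ is supported in
$\rho\le|y|\le2\rho$. By \eqref{eq:mS} and \eqref{eq:decay},
\begin{gather*}
|\chi Ev|\le C\delta^2U,\qquad|e_1|\le C\rho^{-n},\qquad
0\le\beta\le C(1+|y|)^{-2},\\
|e_2|\le C\tau\chi v^p(1+|\log v|)\le C\tau U .
\end{gather*}
As $n>6$, the function $U$ lies in $L^{\frac{2n}{n+2}}(\Rp)$ and in
$L^{\frac{2(n-1)}n}(\partial\Rp)$. Testing \eqref{eq:w} with $w$ and using the
Sobolev and trace inequalities, we find
\begin{equation}\label{eq:energy}
\|w\|^2\le C\int_{\partial\Rp}(1+|y|)^{-2}w^2
+C\big(\delta^2+\tau+\rho^{\frac{2-n}2}\big)\|w\| .
\end{equation}

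On each compact set $e_1$ eventually vanishes,
$\delta^{-2}Ev\to\dv(H\nabla U)$ uniformly, and $\beta\to nU^{\frac2{n-2}}$ and
$e_2/\eps\to0$ in $C^1$. The $W^{2,r}$ estimates for \eqref{eq:w}, with $r>n$,
show that $w/\eps\to\gamma$ in $C^1_{\rm loc}(\Rp)$. The conditions at $0$ now
follow from \eqref{eq:norm}. Passing to the limit in \eqref{eq:w}, and recalling
that $H_{nb}=0$, we get \eqref{eq:gamma} for $\psi\in C_c^\infty(\Rp)$. It extends
to $X$ because $|y|^2|\nabla U|\in L^2(\Rp)$.

Finally, suppose that $\gamma=0$ and $\lambda=t=s=0$. Then $\|w\|/\eps\to1$, by
the definition of $\eps$. On the other hand, $w/\eps$ tends to zero locally
uniformly and is bounded in $L^{\frac{2(n-1)}{n-2}}(\partial\Rp)$, while
$(1+|y|)^{-2}\in L^{n-1}(\partial\Rp)$. By H\"older's inequality the right hand
side of \eqref{eq:energy} is $o(\eps^2)$, a contradiction.
\end{proof}

\section{A Pohozaev type inequality}\label{sec:poho}

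The metric enters the Pohozaev identity through the symmetric form
\[
\mathcal R(\phi,\psi)=-\frac12\int_{B_\rho^+}
\Big[(y\cdot\nabla m_{ab})\,\partial_a\phi\,\partial_b\psi
+(y\cdot\nabla S+2S)\,\phi\psi\Big].
\]

\begin{prop}\label{prop:poho}
There is a constant $c_0>0$ such that
\[
\mathcal R(v,v)+c_0\tau+c_0\Phi(0)\rho^{2-n}\le o(\rho^{2-n}).
\]
\end{prop}

\begin{proof}
Set $P(v,r)=\int_{\partial^+B_r^+}\big(Zv\,\partial_rv-\frac r2|\nabla v|^2\big)$.
We integrate the identity
$Zv\,\Delta v=\dv\big(Zv\,\nabla v-\frac12|\nabla v|^2y\big)$ and use
\eqref{eq:v} to get
\begin{equation}\label{eq:poho}
\int_{B_\rho^+}Zv\,Ev=P(v,\rho)+(n-2)\int_{\partial'B_\rho^+}f^{-\tau}v^pZv .
\end{equation}
We examine the three terms in turn. For the first, note that
\[
m_{ab}\,\partial_a(Zv)\,\partial_bv
=\tfrac12m_{ab}\dv(y\,\partial_av\,\partial_bv),\qquad
v\,Zv=\tfrac12\dv(yv^2)-v^2 .
\]
Two integrations by parts therefore give
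\[
\int_{B_\rho^+}Zv\,Ev=\mathcal R(v,v)+o(\rho^{2-n}).
\]
Indeed, there are no terms on $\partial'B_\rho^+$, where $m_{nb}=0$ and $y_n=0$.
The terms on $\partial^+B_\rho^+$ are $O((\delta\rho)^2\rho^{2-n})$ by
\eqref{eq:mS} and \eqref{eq:decay}.

Next, let $V=|y|^{2-n}+\Phi$. Proposition \ref{prop:radius} gives
$\rho^{n-2}P(v,\rho)\to P(V,1)$. By the divergence identity above, $P(V,r)$ does
not depend on $r$. Its integrand is
$-\frac{(n-2)^2}2\Phi(0)r^{1-n}+O(r^{2-n})$ as $r\to0$, so
\[
P(v,\rho)=-\tfrac{(n-2)^2}4|\Sp^{n-1}|\,\Phi(0)\rho^{2-n}+o(\rho^{2-n}).
\]

Finally, $\frac{n-2}2-\frac{n-1}{p+1}=-\frac{(n-2)\tau}{2(p+1)}$, and an
integration by parts on $\partial'B_\rho^+$ gives
\[
\int_{\partial'B_\rho^+}f^{-\tau}v^pZv
=-\frac\tau{p+1}\int_{\partial'B_\rho^+}
\Big(\frac{n-2}2-y\cdot\nabla\log f\Big)f^{-\tau}v^{p+1}+O(\rho^{\frac32-n}).
\]
The last integral is bounded below by a positive constant, because
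$|y\cdot\nabla\log f|\le C\delta\rho\to0$ and $v\to U$ locally. Inserting the
three estimates in \eqref{eq:poho} proves the claim.
\end{proof}

\section{Sign estimate of the curvature term}\label{sec:sign}

\begin{prop}\label{prop:sign}
We have
\[
\eps^{-2}\mathcal R(v,v)\to2\lambda^2\Theta(H)+2J(\gamma,\gamma).
\]
Moreover $J(\gamma,U)=0$, and both terms of the limit are nonnegative.
\end{prop}

\begin{proof}
On $B_\rho^+$ we have $v=U+w$, so
$\mathcal R(v,v)=\mathcal R(U,U)+2\mathcal R(U,w)+\mathcal R(w,w)$.

Put $\xi(y)=(x\cdot\nabla\omega)(\delta y)$. From \eqref{eq:exp} and
$e^{-\omega}=\mathrm{Id}-\omega+\frac12H_q^2+O(|x|^5)$ we get
\begin{align*}
y\cdot\nabla m&=-\xi+2\delta^4H_q^2+O(\delta^5|y|^5),\\
y\cdot\nabla S+2S&=c_n\partial_a\partial_b\xi_{ab}
-c_n\delta^4|\nabla H_q|^2+O(\delta^5|y|^3).
\end{align*}
Since $\delta|y|\le\delta\rho\to0$ and $(1+|y|)^{6-2n}$ is integrable on $\Rp$,
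it follows that
\[
\mathcal R(U,U)=\frac12\int_{B_\rho^+}
\big(\xi_{ab}\partial_aU\partial_bU-c_nU^2\partial_a\partial_b\xi_{ab}\big)
+2\delta^4\Theta(H)+o(\delta^4).
\]
In the integral we move both derivatives from $\xi$ to $U^2$. The tensor $\xi$
inherits the properties \eqref{eq:omega}. Hence no terms appear on
$\partial'B_\rho^+$, and the new integrand vanishes by \eqref{eq:trace}. The terms
on $\partial^+B_\rho^+$ are $O((\delta\rho)^2\rho^{2-n})$. Thus
\[
\mathcal R(U,U)=2\delta^4\Theta(H)+o(\eps^2).
\]

For the other two terms \eqref{eq:mS} is enough. Using
$|y|^2|\nabla U|\in L^2$, $U\in L^{\frac{2n}{n+2}}$ and
$\int_{B_\rho^+}w^2\le C\rho^2\|w\|^2$, we obtain
\begin{gather*}
\mathcal R(U,w)=\delta^2\int_{B_\rho^+}H_q\nabla U\cdot\nabla w
+O(\delta\rho)\,\delta^2\|w\|,\\
|\mathcal R(w,w)|\le C(\delta\rho)^2\|w\|^2=o(\eps^2).
\end{gather*}
Now $\mathbf 1_{B_\rho^+}H_q\nabla U\to H\nabla U$ strongly in $L^2$. So
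\eqref{eq:limits} and \eqref{eq:gamma} give
\[
\eps^{-2}\mathcal R(U,w)\to\lambda\int_{\Rp}H\nabla U\cdot\nabla\gamma
=J(\gamma,\gamma),
\]
which proves the formula for the limit.

By \eqref{eq:gamma} and \eqref{eq:HU},
\[
J(\gamma,U)=-\lambda(n-2)^2\int_{\Rp}D^{-n}y_n^2A_{ij}y_iy_j=0,
\]
since $A$ is trace-free. The signs follow from Lemmas \ref{lem:J} and
\ref{lem:Theta}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the solutions are not uniformly bounded on $\partial M$, and take a
sequence as in Section \ref{sec:highest}. We divide the inequality of Proposition
\ref{prop:poho} by $\eps^2$ and use Proposition \ref{prop:sign}:
\[
2\lambda^2\Theta(H)+2J(\gamma,\gamma)+c_0t+c_0\Phi(0)s\le0 .
\]
The four terms are nonnegative, so each of them vanishes. In particular $t=0$.

Since $J(\gamma,\gamma)=J(\gamma,U)=0$ and $\gamma(0)=\partial_i\gamma(0)=0$,
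Lemma \ref{lem:J} gives $\gamma=0$.

If $\lambda>0$, then \eqref{eq:gamma} and \eqref{eq:HU} give
\[
0=\dv(H\nabla U)=-n(n-2)D^{-\frac{n+2}2}y_n^2A_{ij}y_iy_j,
\]
so $A=0$. But then $\lambda^2\Theta(H)>0$ by \eqref{eq:Hnonzero} and Lemma
\ref{lem:Theta}. Hence $\lambda=0$.

If $\rho=\ell$, then $\rho^{2-n}=\delta^4$ and $s=\lambda^2=0$. If $\rho<\ell$,
then $\Phi(0)>0$ by Proposition \ref{prop:radius}, and again $s=0$.

Thus $\gamma,\lambda,t,s$ all vanish, which contradicts Proposition
\ref{prop:limit}. With \eqref{eq:max} we conclude that $u\le C$ on $M$ for all
solutions, and elliptic estimates give $\|u\|_{C^{2,\alpha}(M)}\le C$.

It remains to bound $u$ from below. By \eqref{eq:green} and \eqref{eq:greenest},
$\max_{\partial M}u\le C(\max_{\partial M}u)^p$. As $p\ge\bar p>1$, this gives
$\max_{\partial M}u\ge C^{-1}$. The gradient bound then yields
$\int_{\partial M}u^p\,d\sigma_g\ge C^{-1}$. Since $G$ has a positive lower bound,
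\eqref{eq:green} shows that $u\ge C^{-1}$ on $M$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:coord}]
In Fermi coordinates for $g$ at $q$, let $g_1=e^{2\phi}g$ with
\[
\phi=\phi_0(\bar x)+x_nh_g(\bar x)+\mu x_n^2,
\]
where $\phi_0$ is a quadratic form and $\mu\in\mathbb R$. The boundary is minimal
and umbilic for $g_1$, hence totally geodesic. The Ricci tensor of the boundary
at $q$ changes by $-(n-3)\nabla^2\phi_0-(\Delta\phi_0)\mathrm{Id}$, and we choose
$\phi_0$ so that it becomes zero. The number $\mathrm{Ric}_{g_1}(\nu,\nu)(q)$ is
an affine function of $\mu$ with slope $-2(n-1)$, and we choose $\mu$ so that it
vanishes too.

In Fermi coordinates for $g_1$ at $q$ we then have $(g_1)_{an}=\delta_{an}$,
\[
\partial_ng_1=0\ \text{ on }\{x_n=0\},\qquad g_1=\mathrm{Id}+H+O(|x|^3).
\]
Here $H$ is given by \eqref{eq:H}, with $\bar R$ the curvature tensor of the
boundary and $A_{ij}=R_{ninj}$, both computed for $g_1$ at $q$. As $\tr H=0$, we
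have $\det g_1=1+O(|x|^3)$. We replace the coordinate $x_1$ by
\[
\int_0^{x_1}\sqrt{\det g_1}\,(\theta,x_2,\dots,x_{n-1},0)\,d\theta
=x_1+O(|\bar x|^4).
\]
This preserves the properties just listed and makes $\det g_1=1$ on $\{x_n=0\}$.

Now set $\tilde g=(\det g_1)^{-1/n}g_1$ and $\omega=\log\tilde g$. The factor
$(\det g_1)^{-1/n}$ is $1+O(|x|^3)$, and on $\{x_n=0\}$ it equals $1$ and has zero
normal derivative. This gives \eqref{eq:omega}, the expansion of $\omega$, and the
conditions on $\Lambda$. Every step is uniform in $q$. The curvature of $\tilde g$
at $0$ depends linearly on $H$, whence $|W_g(q)|\le C(|\bar R|+|A|)$.

As $\det\tilde g=1$, the Christoffel symbols satisfy $\Gamma^a_{ab}=0$ and
$\tilde g^{ab}\Gamma^c_{ab}=-\partial_a\tilde g^{ac}$. Together with
$\partial_c\tilde g^{ab}=-\Gamma^a_{cd}\tilde g^{db}-\Gamma^b_{cd}\tilde g^{ad}$,
this gives
\[
R_{\tilde g}=\tilde g^{ab}\big(\partial_c\Gamma^c_{ab}
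-\Gamma^c_{ad}\Gamma^d_{bc}\big)
=-\partial_a\partial_b\tilde g^{ab}+\tilde g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}.
\]
We insert $\tilde g^{-1}=\mathrm{Id}-\omega+\frac12H^2+O(|x|^5)$ and
$2\Gamma^c_{ad}=\partial_aH_{cd}+\partial_dH_{ac}-\partial_cH_{ad}+O(|x|^2)$, and
use $\partial_aH_{ab}=0$. Up to $O(|x|^3)$, the two terms on the right become
\[
\partial_a\partial_b\omega_{ab}-\tfrac12\partial_dH_{ac}\partial_cH_{ad}
\qquad\text{and}\qquad
-\tfrac14|\nabla H|^2+\tfrac12\partial_dH_{ac}\partial_cH_{ad}.
\]
Their sum is the expression in \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:J}]
As in \cite{Al}, we pass to the ball. The inversion in the unit sphere centered
at $(0,\dots,0,-1)$ is an isometry from $(\Rp,U^{\frac4{n-2}}dy^2)$ onto a closed
Euclidean ball $\Omega$ of radius $\frac12$, with one boundary point removed. Let
$\hat\psi$ be $\psi/U$, regarded as a function on $\Omega$. The equation of $U$
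gives
\[
\|\psi\|^2=\int_\Omega|\nabla\hat\psi|^2+(n-2)\int_{\partial\Omega}\hat\psi^2,
\qquad
J(\psi,\psi)=\int_\Omega|\nabla\hat\psi|^2-2\int_{\partial\Omega}\hat\psi^2,
\]
first for compactly supported $\psi$ and then for all $\psi\in X$. Since
$\hat U=1$, the condition $J(\psi,U)=0$ means that
$\int_{\partial\Omega}\hat\psi=0$. The Steklov eigenvalues of $\Omega$ are
$0,2,4,\dots$, and the eigenfunctions are the homogeneous harmonic polynomials
about its center. Therefore $J(\psi,\psi)\ge0$, with equality on a space of
dimension at most $n$.

The $n$ independent functions $\partial_1U,\dots,\partial_{n-1}U,ZU$ belong to
$X$ and to the kernel of $J$, as one sees by differentiating the family of
solutions in Theorem \ref{thm:liou}. So they span this space. The last assertion
follows from
\[
ZU(0)=\tfrac{n-2}2,\qquad\partial_iU(0)=0,\qquad
\partial_i\partial_jU(0)=-(n-2)\delta_{ij}.\qedhere
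\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Theta}]
All the integrals converge because $n>6$. The substitution $\bar y=(1+y_n)z$
expresses them through Euler's beta function $\mathrm B$, and
\begin{align*}
\frac{\int_{\Rp}|\bar y|^2y_n^4D^{-n}}{\int_{\Rp}y_n^2D^{2-n}}
&=\frac{\mathrm B(\frac{n+1}2,\frac{n-1}2)}{\mathrm B(\frac{n-1}2,\frac{n-3}2)}
\cdot\frac{\mathrm B(5,n-6)}{\mathrm B(3,n-6)}\\
&=\frac{n-3}{4(n-2)}\cdot\frac{12}{(n-2)(n-3)}=\frac3{(n-2)^2}.
\end{align*}
The mean of $|A\bar y|^2$ on the sphere $|\bar y|=r$ is $|A|^2r^2/(n-1)$. So
\eqref{eq:HU} gives
\[
\int_{\Rp}|H\nabla U|^2=\frac{3}{n-1}|A|^2\int_{\Rp}y_n^2U^2 .
\]
The inequality follows from $|\nabla H|^2\ge|\partial_nH|^2=4y_n^2|A|^2$ and
$c_n-\frac3{2(n-1)}=\frac{n-8}{4(n-1)}$. If $A=0$, then
$\Theta(H)=\frac{c_n}4\int_{\Rp}|\nabla H|^2U^2$, which is positive for $H\ne0$.
\end{proof}

\end{document}
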